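\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SAMP}{\mathsf{SAMP}}
\newcommand{\EVAL}{\mathsf{EVAL}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\hub}{hub}
\DeclareMathOperator{\diag}{diag}

\title{Learning arbitrary mixtures of Gaussians in polynomial time\\ from samples and density queries}
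\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonne and Rubinfeld showed that many testing problems become easy when an algorithm can evaluate the unknown distribution as well as sample from it. We show that this \emph{dual access} also removes a central computational barrier in distribution learning: every mixture of $k$ Gaussians in $\R^d$ can be learned to total variation distance $\eps$ in time $\poly(d,k,1/\eps)$. The weights, means and covariances are arbitrary, and the running time does not depend on them. The hypothesis can be sampled and evaluated without the oracles, and the oracles may have inverse-polynomial error. Both are needed:
\begin{itemize}
\item with samples alone, polynomial time is impossible under standard lattice assumptions;
\item with approximate density queries alone, no bounded number of queries suffices.
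\end{itemize}
The proof combines a method for locating the covariances of the components with a Goldreich--Levin algorithm for Gaussians.
\end{abstract}

\section{Introduction}
\subsection{Background}
Much of the difficulty of a statistical task can come from the way the data is accessed. Canonne and Rubinfeld \cite{CR}, building on \cite{BDKR,GMV}, studied algorithms that may draw samples and also ask for the probability of any point. They found that distances, entropy and support size, which need almost linearly many samples, can then be estimated with a constant or polylogarithmic number of calls.

Those lower bounds are information-theoretic. In high dimension the main obstacles are often computational, and the standard example is the mixture of $k$ Gaussians in $\R^d$. It can be learned from $\widetilde O(kd^2/\eps^2)$ samples \cite{ABH}, but the classical algorithms run in polynomial time only for fixed $k$ \cite{MV,BS}. Faster algorithms exist for restricted covariances \cite{DK20,GKL,CKS}; see also the recent \cite{DD,PSD}. For general mixtures, statistical query algorithms need complexity $d^{\Omega(k)}$ when $k$ is at most a small power of $d$ \cite{DKS}, and time $\poly(d,k)$ would break lattice assumptions \cite{BRST,GVV}. We ask whether dual access overcomes this barrier too.

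\subsection{The model: dual access to a density}
\begin{definition}[Dual access, after \cite{CR}]
Dual access to a density $D$ on $\R^d$ consists of an oracle $\SAMP_D$, which returns independent samples from $D$, and an oracle $\EVAL_D$, which maps $x$ to $D(x)$. The access is \emph{$\delta$-accurate} if both oracles belong instead to some density within total variation distance $\delta$ of $D$, and each evaluation may also be wrong by a factor of up to $1+\delta$.
\end{definition}

We count operations on real numbers. Arithmetic, elementary functions, eigendecompositions, and uniform or Gaussian random numbers are taken as primitives.

\subsection{Motivation and discussion}
A party who owns a fitted model may publish samples and answer likelihood queries while keeping the parameters. Learning in the dual model asks whether a user can build an equivalent model that works after access is withdrawn. Such questions have been answered for hidden Markov models with conditional queries \cite{KKMZ,LM}. Gaussian mixtures lack the low-rank structure used there, because a single covariance matrix already couples all the coordinates.

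Exact evaluations might allow algebraic shortcuts, such as reading components off the far tails. Inverse-polynomial error rules these out. At that accuracy the parameters are not even determined: a single Gaussian is exponentially close in $k$ to mixtures of $k$ thin ``pancakes'' in any direction \cite{DKS}. So the algorithm has to learn the density without learning its components.

\subsection{Our results and techniques}
\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and an algorithm with the following guarantee. Let $D$ be any mixture of $k$ nondegenerate Gaussians in $\R^d$, let $\eps\in(0,1/2)$, and let $\delta=(dk/\eps)^{-C}$. Given $d,k,\eps$ and $\delta$-accurate dual access to $D$, the algorithm runs in time $\poly(d,k,1/\eps)$. With probability at least $2/3$, it outputs a circuit computing a function $f\ge0$ with $\|f-D\|_{L^1}\le\eps$. The density $f/\!\int\! f$ is then within total variation distance $\eps$ of $D$, and can be sampled in expected time $\poly(d,k,1/\eps)$ without the oracles.
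\end{theorem}

\begin{table}[h]\centering
\begin{tabular}{|l|l|l|}\hline
Access & Upper bound & Lower bound\\\hline
$\SAMP$ & polynomial for fixed $k$ \cite{MV,BS} & superpolynomial (conditional) \cite{BRST,GVV}\\
Approximate $\EVAL$ & none possible & unbounded (Proposition~\ref{prop:lb})\\
Approximate dual & $\poly(d,k,1/\eps)$ (Theorem~\ref{thm:main}) & \\\hline
\end{tabular}
\caption{Learning arbitrary mixtures of $k$ Gaussians in $\R^d$.}
\end{table}

The hypothesis is not itself a Gaussian mixture, and the exponent of the running time is large. We leave open whether a constant amount of contamination can be tolerated. The proof has three stages.

\paragraph{Covering.} We first find a list of \emph{base} Gaussians that overlap every significant component by an inverse-polynomial amount. A rotation test isolates components with similar covariances. Metropolis walks then measure the Fisher information of this cluster at all scales of smoothing. The total error of these measurements, summed over the scales, is only logarithmic. That is accurate enough to run gradient descent towards the covariance.

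\paragraph{Finding correlations.} Suppose that a bounded function correlates with some unknown Gaussian near a base. We find an explicit function that correlates with it. The thin directions of the unknown Gaussian reduce to one unknown frequency, which we locate. What remains is the exponential of a small quadratic. Expanding it in monomials would take quasi-polynomial time, so we build its powers one factor at a time and compress after each step.

\paragraph{Boosting.} The evaluation oracle gives the error of the current hypothesis at any point. We apply the second stage to this error until it is small.

\paragraph{Earlier ideas that we use.} The rotation test is a quantitative form of the Kac--Bernstein characterization of Gaussians \cite{Kac}; similar symmetries underlie quantum Gaussianity tests \cite{Gir}. Charging errors across scales to an entropy is familiar from stochastic localization \cite{Eld}. Our treatment of Markov chains on mixtures is in the spirit of \cite{KLV}. Step-by-step compression comes from tensor trains \cite{Ose}, and has been used in learning by \cite{BBK,DK24}. Boosting a Goldreich--Levin algorithm \cite{GL,KM} goes back to \cite{Jac}, and we use gradient boosting \cite{Fri}.

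The closest work in outline is that of Arulandu et al.\ \cite{ACCLM} on bosonic Gaussian states, which also follows a warm start by a low-degree step. It solves a proper agnostic problem, and its running time is exponential in the inverse accuracy when the fidelity is low. Over $\mathbb F_2^n$, a fully polynomial quadratic Goldreich--Levin algorithm was obtained in \cite{ADGG}. We use neither result.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:cover} and~\ref{sec:weak} carry out the first two stages with exact oracles. Section~\ref{sec:learn} completes the algorithm, handles inaccurate oracles and gives the lower bound.

\section{Preliminaries}\label{sec:prelim}
Write $D=\sum_{j=1}^k w_jN_j$ with $N_j=\N(\mu_j,\Sigma_j)$. Put
\[ n=\lceil C_0dk/\eps^2\rceil,\qquad L=\ln n, \]
where $C_0$ is a large absolute constant. From now on $\poly$ means $n^{O(1)}$, and implied constants do not depend on $C_0$. A mean with second moment at most $\poly$ can be estimated to any prescribed accuracy $1/\poly$, with failure probability $2^{-n}$, by a median of means. We make polynomially many such estimates and assume that all succeed.

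We identify distributions with densities. Let $\gamma=\N(0,I)$, $P^{(s)}=P*\N(0,sI)$, $|v|_\Sigma^2=v^\top\Sigma^{-1}v$ and $c_s(\Sigma)=s(\Sigma+sI)^{-1}$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. If $S^{-1}\Sigma$ has eigenvalues $e^{\lambda_a}$, define
\[ \Delta(S,\Sigma)=\ln\det\tfrac{S+\Sigma}2-\tfrac12\ln\det(S\Sigma)=\sum_a\ln\cosh\tfrac{\lambda_a}2=\Theta\Big(\sum_a\min(\lambda_a^2,|\lambda_a|)\Big). \]
This is invariant under changes of basis and additive over direct sums, and $\sqrt\Delta$ is a metric \cite{Sra}. If $\Delta(S,\Sigma)=O(L)$, then $S/\poly\preceq\Sigma\preceq\poly\cdot S$. The overlap $\BC(P,P')=\int\sqrt{PP'}$ of two Gaussians is
\begin{equation}\label{eq:bc}
\BC\big(\N(\mu,\Sigma),\N(\mu',\Sigma')\big)=\exp\big(-\tfrac12\Delta(\Sigma,\Sigma')-\tfrac14|\mu-\mu'|^2_{\Sigma+\Sigma'}\big).
\end{equation}

\begin{fact}[De Bruijn's identity, integrated]\label{fact:db}
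$\int_0^\infty\E_{P^{(s)}}|\nabla\ln P^{(s)}-\nabla\ln R^{(s)}|^2\,ds\le2\KL(P\|R)$.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{ALPW}}]\label{fact:gap}
Suppose that the inverse covariance of a Gaussian on $\R^d$ has spectrum in $[a,b]$. Then its Metropolis chain with increments $\N(0,I/(bd))$ has spectral gap $\Omega(a/(bd))$.
\end{fact}

For a polynomial $p=\sum_\alpha p_\alpha z^\alpha\in\C[z_1,\dots,z_d]$, let
\[ \|p\|^2=\sum_\alpha\alpha!\,|p_\alpha|^2=\E_{x,g\sim\gamma}\big|p\big((x+\ii g)/\sqrt2\big)\big|^2. \]

\begin{fact}[See \cite{Jan}]\label{fact:fock}
In this norm, multiplication by $z_a$ is adjoint to $\partial_a$. The map $\mathcal Hp(x)=\E_{g\sim\gamma}\,p(x+\ii g)$ extends to an isometry onto $L^2(\gamma)$, with inverse $\mathcal H^{-1}\psi(z)=\E_\gamma[\psi(x)e^{z\cdot x-z\cdot z/2}]$. Also, $\E|p((x+\ii g)/\sqrt2)|^4\le2^{O(\deg p)}\|p\|^4$.
\end{fact}

The next two lemmas are proved in Appendix~\ref{app}.

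\begin{lemma}\label{lem:scales}
$\int_0^\infty\|c_s(\Sigma)-c_s(\Sigma')\|_F^2\,\frac{ds}s\le4\Delta(\Sigma,\Sigma')$.
\end{lemma}

\begin{lemma}\label{lem:scores}
Let $P,P'$ be Gaussians with covariances $\succeq I$, and let $t\ge1$. Outside a set on which $\min(P,P')$ has integral at most $e^{-t}$, we have $|\nabla\ln P-\nabla\ln P'|=O(\sqrt t)$.
\end{lemma}

\section{Covering the mixture}\label{sec:cover}
\begin{definition}
A Gaussian $\N(m,\Sigma')$ is \emph{near} the base $\N(\hat m,S)$ if
\[ |m-\hat m|_S^2\le C_*L,\qquad\Delta(S,\Sigma')\le C_*L,\qquad\Sigma'\preceq\tfrac54S. \]
\end{definition}

\begin{theorem}\label{thm:cover}
For a suitable absolute constant $C_*$, an algorithm with dual access and expected running time $\poly$ outputs a list $\mathcal B$ of $\poly$ Gaussians with the following property. With probability at least $9/10$, $D$ is the sum of a nonnegative measure of mass $O(k/n)$ and a (possibly continuous) mixture of Gaussians, each near a member of $\mathcal B$.
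\end{theorem}

Components with $w_i<1/n$ can be put in the remainder. Fix $i$ with $w_i\ge1/n$. We describe one \emph{trial}, which needs no knowledge of $i$. With probability at least $n^{-3}/4$, it outputs bases that cover all but $O(1/n)$ of $N_i$ in the above sense. The union of the outputs of $n^4$ independent trials then proves the theorem.

\subsection{Isolating a cluster}
\paragraph{High-level idea.} Four independent samples from one Gaussian keep their joint law under any rotation that fixes $(1,1,1,1)$. If one sample has a very different covariance, the rotation creates correlations, and no product distribution can account for them.

\paragraph{Details.} Let $O_*=\frac12\one\one^\top-I_4$. For $\alpha\in[0,1]$, let $O_\alpha$ be a rotation of the first three coordinates about $(1,1,1)$ whose top-left entry is $\alpha$. Both matrices are orthogonal and fix $\one$. They act blockwise on $(\R^d)^4$.

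Draw $a_2,a_3,a_4\sim D$ and a uniform $\alpha\in[0,1]$. With $F=D^{\otimes4}$, $v=(x,a_2,a_3,a_4)$ and $\eta=n^{-30}$, set
\[ \rho_0(x)=\min\Big\{1,\ n^5\frac{F(O_*v)}{F(v)},\ n^5\frac{F(O_\alpha v)}{F(v)}\Big\},\qquad\rho=\max(\rho_0,\eta). \]
Let $Q$ be the law of a pair $(J,X)$ with density $w_jN_j(x)\rho(x)/Z$, and let $Q_j$ be the law of $X$ given $J=j$. Note that $Q_j\le N_j/\eta$. We can sample $X$ by rejection in at most $1/\eta$ expected attempts. The label $J$ appears only in the analysis.

Call $j$ \emph{good} if $\Delta(\Sigma_j,\Sigma_i)\le C_1L$ and $|\mu_j-\mu_i|_{\Sigma_i}\le n^{C_2}$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:cluster}
For suitable constants $C_1,C_2$, with probability at least $n^{-3}/2$ over $a_2,a_3,a_4,\alpha$,
\[ N_i\{\rho=1\}\ge1-10/n,\qquad Z\ge1/(2n),\qquad Q\{J\text{ is bad}\}\le n^{-28}. \]
\end{lemma}
\begin{proof}
Condition on $a_2,a_3,a_4$ all coming from $N_i$, which has probability at least $n^{-3}$. Let $O$ be either matrix. If $x\sim N_i$, then
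\[ F(Ov)\ge n^{-4}N_i^{\otimes4}(Ov)=n^{-4}N_i^{\otimes4}(v). \]
By Markov's inequality, $F(v)\le nN_i^{\otimes4}(v)$ with probability at least $1-1/n$, and then $\rho(x)=1$. So the first claim holds with probability at least $9/10$, and it implies the second.

Now let $x\sim N_j$, so that $v$ has law $p=N_j\otimes N_i^{\otimes3}$. For $l\in[k]^4$, let $p_l=N_{l_1}\otimes\dots\otimes N_{l_4}$. Using $\min(1,t)\le\sqrt t$ and $w_jw_i^3p\le F$,
\begin{equation}\label{eq:pass}
w_j\,\E\rho_0\le n^{3+5/2}\,\E_\alpha\int\sqrt{p(v)F(Ov)}\,dv\le n^{10}\max_l\E_\alpha\BC(Op,p_l),
\end{equation}
where $Op$ is the law of $Ov$. We show that for bad $j$, one choice of $O$ makes the maximum at most $n^{-42}$.

First take $O=O_*$. The covariance of $p$ is $V=\diag(\Sigma_j,\Sigma_i,\Sigma_i,\Sigma_i)$, and that of $p_l$ is a block-diagonal matrix $V'$. The matrix $W=O\diag(1,1,-1,-1)O$ is a signed permutation that exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$. Conjugation by $W$ fixes $OV'O$. By the triangle inequality for $\sqrt\Delta$,
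\[ 2\Delta(\Sigma_j,\Sigma_i)=\Delta(V,WVW)\le4\Delta(V,OV'O). \]
Hence $\BC(Op,p_l)\le e^{-\Delta(\Sigma_j,\Sigma_i)/4}$ by \eqref{eq:bc}, and $C_1=168$ suffices.

Next suppose that $\Delta(\Sigma_j,\Sigma_i)\le C_1L$, and take $O=O_\alpha$. The first block of $Ov$ is Gaussian with mean $m_\alpha=\mu_i+\alpha(\mu_j-\mu_i)$ and covariance $\alpha^2\Sigma_j+(1-\alpha^2)\Sigma_i\preceq\poly\cdot\Sigma_i$. Passing to a marginal can only increase $\BC$. So by \eqref{eq:bc}, $\BC(Op,p_l)>n^{-43}$ forces $\Sigma_{l_1}\preceq\poly\cdot\Sigma_i$, and then $|m_\alpha-\mu_{l_1}|_{\Sigma_i}\le\poly$. This happens with probability at most $\poly/|\mu_j-\mu_i|_{\Sigma_i}$ over $\alpha$. A large $C_2$ therefore suffices.

Summing \eqref{eq:pass} over bad $j$ and applying Markov's inequality, $\sum_{j\text{ bad}}w_j\E_{N_j}\rho\le2\eta$ with probability at least $9/10$. Dividing by $Z$ gives the last claim.
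\end{proof}

We assume these conclusions from now on. Let $S_0$ be the empirical covariance of $n^3$ samples of $X$.

\begin{lemma}
For some constant $C_3$, with probability at least $9/10$, $n^{-C_3}S_0\preceq\Sigma_i\preceq n^{C_3}S_0$.
\end{lemma}
\begin{proof}
With high probability all the samples have good labels and satisfy $|x-\mu_i|_{\Sigma_i}\le\poly$. This bounds $S_0$ from above. With high probability, at least $n^2/4$ samples have label $i$. As $Q_i\le2N_i$, every slab $\{x:|u\cdot x-b|\le0.1\sqrt{u^\top\Sigma_iu}\}$ has $Q_i$-mass below $1/5$. Slabs have VC dimension $O(d)$, so with high probability none contains more than half of these samples. Thus $S_0\succeq\Omega(1/n)\Sigma_i$.
\end{proof}

Assume this as well, and call $S$ \emph{admissible} if $n^{-C_3}S_0\preceq S\preceq n^{C_3}S_0$. Given an admissible $S$, we work in coordinates in which $S=I$. Every good $\Sigma_j$ then has spectrum in $[e^{-t_0},e^{t_0}]$, for a known $t_0=O(L)$.

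\subsection{Measuring the covariance at every scale}
Fix an admissible $S=I$ and a scale $s\in[e^{-t_0},e^{t_0}]$. Draw $(J,X)\sim Q$ and an independent $U\sim\gamma$, and set $Y=X-\sqrt s\,U$. Given $Y=y$, the point $X$ has density proportional to $D(x)\rho(x)e^{-|x-y|^2/(2s)}$.

Let $\M$ be the lazy Metropolis kernel for this density, with increments $\N(0,e^{-t_0}I/(2d))$. We view it as a kernel on pairs $(x,y)$ that leaves $y$ unchanged. It is a positive semidefinite contraction on $L^2$, and each step takes $O(1)$ queries. Let $\Pi$ denote conditional expectation given $(J,Y)$.

The walk need not mix, since the components may be far apart. It does average within each good component.

\begin{lemma}\label{lem:walk}
For some $T=\poly$ and every function $g$ of $(X,Y)$,
\[ \|\one_{J\text{ good}}\,(I-\Pi)\M^Tg\|_2\le n^{-7}\|g\|_2. \]
\end{lemma}
\begin{proof}
Given $y$, the density of $X$ is $\pi=\rho\sum_j\nu_j$, where $\nu_j$ is a multiple of a Gaussian with inverse covariance $\Sigma_j^{-1}+I/s$. For good $j$, this matrix has spectrum in $[e^{-t_0},2e^{t_0}]$. We have
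\[ \min(\pi(x),\pi(x'))\ge\eta\sum_j\min(\nu_j(x),\nu_j(x')). \]
So the Dirichlet form of $\M$ is at least $\eta$ times the sum of the forms for the $\nu_j$. Fact~\ref{fact:gap} and $\rho\le1$ now give, for every $h$,
\[ \langle h,(I-\M)h\rangle\ge\Omega(\eta e^{-2t_0}/d)\,\|\one_{J\text{ good}}(I-\Pi)h\|_2^2. \]
For $h=\M^Tg$, the left side is at most $\|g\|_2^2/T$.
\end{proof}

Let $X'$ be the position after $T$ steps from $(X,Y)$, and put $U'=(X'-Y)/\sqrt s$. By stationarity $U'\sim\gamma$, so we can estimate the symmetric matrix
\[ B_s=\E[UU'^\top],\qquad0\preceq B_s\preceq I. \]
The analysis uses three scaled scores. Here $Q_X$ is the law of $X$, and the first two equalities are Tweedie's formula.
\begin{align*}
u(y)&=\E[U\mid Y=y]=\sqrt s\,\nabla\ln Q_X^{(s)}(y),\\
u_j(y)&=\E[U\mid Y=y,J=j]=\sqrt s\,\nabla\ln Q_j^{(s)}(y),\\
v_j(y)&=\sqrt s\,\nabla\ln N_j^{(s)}(y)=-\sqrt s\,(\Sigma_j+sI)^{-1}(y-\mu_j).
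\end{align*}

\begin{lemma}\label{lem:measure}
$\int_{-t_0}^{t_0}\|B_{e^t}-c_{e^t}(\Sigma_i)\|_F^2\,dt=O(L)$.
\end{lemma}
\begin{proof}
Let $I_j=\E[u_ju_j^\top\mid J=j]$, so that $0\preceq I_j\preceq I$. We make three comparisons. All integrals are with respect to $dt=ds/s$.

\emph{$B_s$ and $\E I_J$.} Let $g=\theta\cdot U$ for a unit vector $\theta$. Put $h=\M^Tg$ and $b=\langle g,h\rangle=\theta^\top B_s\theta$. Since $\|h\|_4\le\|g\|_4\le2$, we have $\|\one_{J\text{ bad}}h\|_2\le2n^{-7}$. With Lemma~\ref{lem:walk}, this gives $\|(I-\Pi)h\|_2\le3n^{-7}$. Also $\|h\|_2^2\le b$. Hence
\[ b\le\|\Pi g\|_2\sqrt b+3n^{-7},\qquad\text{and so}\qquad b\le\|\Pi g\|_2^2+6n^{-7}. \]
In the other direction, $\M^T$ is positive semidefinite and fixes functions of $Y$. Therefore
\[ \E[uu^\top]\preceq B_s\preceq\E I_J+6n^{-7}I. \]
The matrix $\E I_J-\E[uu^\top]$ is positive semidefinite with trace $\E|u_J-u|^2$. It follows that
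\[ \|B_s-\E I_J\|_F^2\le\|B_s-\E I_J\|_*=O(\E|u_J-u|^2+n^{-6}). \]
By Fact~\ref{fact:db}, $\int\E|u_J-u|^2\le2\,\E\KL(Q_J\|Q_X)\le2\ln k$.

\emph{$I_j$ and $c_s(\Sigma_j)$.} Condition on $J=j$. Let $I+A$ be the second moment matrix of $\Sigma_j^{-1/2}(X-\mu_j)$, and let $W_s=\sqrt s\,\Sigma_j^{1/2}(\Sigma_j+sI)^{-1}$. Direct computation gives $\E[u_jv_j^\top]=\E[Uv_j^\top]=c_s(\Sigma_j)$ and $\E[v_jv_j^\top]=c_s(\Sigma_j)+W_sAW_s$. Thus
\[ I_j-c_s(\Sigma_j)=\E[(u_j-v_j)(u_j-v_j)^\top]-W_sAW_s. \]
We have $\KL(Q_j\|N_j)\le\ln(1/\eta)=O(L)$. By Fact~\ref{fact:db}, the trace of the first term has integral $O(L)$.

Gaussians maximize entropy for given second moments, so $\tr A-\ln\det(I+A)\le2\KL(Q_j\|N_j)$. Splitting the spectrum of $A$ at $1$ gives $A=A_1+A_2$ with $\|A_1\|_F^2=O(L)$, $A_2\succeq0$ and $\tr A_2=O(L)$. Since $W_s^2\preceq I$ and $\int_0^\infty W_s^2\,ds/s=I$,
\[ \int\|W_sA_1W_s\|_F^2\le\|A_1\|_F^2,\qquad\int\|W_sA_2W_s\|_*\le\tr A_2. \]
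Any $B=B'+B''$ with $\|B\|\le1$ satisfies $\|B\|_F^2\le\|B\|_F\|B'\|_F+\|B''\|_*$, and hence $\|B\|_F^2\le\|B'\|_F^2+2\|B''\|_*$. Taking $B'=-W_sA_1W_s$ yields $\int\|I_j-c_s(\Sigma_j)\|_F^2=O(L)$ for every $j$.

\emph{$c_s(\Sigma_j)$ and $c_s(\Sigma_i)$.} For good $j$, the integrated squared distance is $O(L)$ by Lemma~\ref{lem:scales}. Bad labels contribute at most $2t_0dn^{-28}$ on average.

The triangle inequality and Jensen's inequality over $J$ finish the proof.
\end{proof}

\subsection{Finding the covariance}
\begin{lemma}\label{lem:descent}
In time $\poly$ we can compute $n^4$ admissible matrices, one of which satisfies $\Delta(S,\Sigma_i)=O(L)$.
\end{lemma}
\begin{proof}
Start from $S_0$. Given the current matrix $S=I$, let $\hat E_t=c_{e^t}(I)-B_{e^t}$ and
\[ \Xi=\int_{-1}^1\hat E_t\,dt+\int_0^{t_0}\big(\hat E_t^2-\hat E_{-t}^2\big)\,dt. \]
Using fresh samples and random values of $t$, compute a symmetric $\hat\Xi$ with $\|\hat\Xi-\Xi\|_*\le1$. Then $\|\hat\Xi\|_F\le n$. Replace $S$ by $I+\hat\Xi/n^2$. Finally, in the coordinates in which $S_0=I$, clip its eigenvalues to $[n^{-C_3},n^{C_3}]$.

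\paragraph{Analysis.} Write $\Delta=\Delta(I,\Sigma_i)$, $\Lambda=\ln\Sigma_i$ and $H=\tanh(\Lambda/2)$. Then $\|H\|\le1$ and $\|H\|_F^2=O(\Delta)$. With $\sigma(t)=e^t/(1+e^t)$, the ideal value of $\hat E_t$ is
\[ E_t=c_{e^t}(I)-c_{e^t}(\Sigma_i)=e_t(\Lambda),\qquad e_t(\lambda)=\sigma(t)-\sigma(t-\lambda)=\int_0^\lambda\sigma'(t-y)\,dy. \]
Replacing $\hat E_t$ by $E_t$ turns $\Xi$ into $g(\Lambda)$ for a scalar function $g$. This function is odd, because $e_t(-\lambda)=-e_{-t}(\lambda)$.

For $\lambda,t\ge0$ we have $e_t(\lambda)\ge e_{-t}(\lambda)\ge0$, so both integrals defining $g(\lambda)$ are nonnegative. For $0\le\lambda\le5$, the first is $\Omega(\lambda)$. For $5\le\lambda\le t_0$, the second is at least $(\lambda-4)/2$, since its integrand exceeds $1/2$ on $[2,\lambda-2]$. Hence $\langle g(\Lambda),H\rangle=\Omega(\Delta)$.

Lemmas~\ref{lem:measure} and~\ref{lem:scales} give $\int\|\hat E_t-E_t\|_F^2=O(L)$ and $\int\|E_t\|_F^2\le4\Delta$. Also,
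\[ \|\hat E_t^2-E_t^2\|_*\le2\|E_t\|_F\|\hat E_t-E_t\|_F+\|\hat E_t-E_t\|_F^2. \]
By Cauchy--Schwarz,
\[ \langle\hat\Xi,H\rangle\ge\Omega(\Delta)-O(\sqrt{L\Delta}+L). \]
This is at least $2$ unless $\Delta=O(L)$.

Now use the concavity of $\ln\det$, the bound $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, and the identity $(I+\Sigma_i)^{-1}-I/2=-H/2$. For $\theta=n^{-2}$ they give
\[ \Delta(I+\theta\hat\Xi,\Sigma_i)\le\Delta-\tfrac\theta2\langle\hat\Xi,H\rangle+\tfrac{\theta^2}2\|\hat\Xi\|_F^2\le\Delta-\tfrac\theta2. \]

Clipping does not increase $\Delta$. Indeed, the derivative of $\Delta(S,\Sigma_i)$ in an eigenvalue $\kappa$ of $S$, with unit eigenvector $e$, is $e^\top(S+\Sigma_i)^{-1}e-1/(2\kappa)$. This is nonnegative if $\Sigma_i\preceq\kappa I$ and nonpositive if $\Sigma_i\succeq\kappa I$.

Initially $\Delta\le dt_0$, so some iterate among the first $n^4$ has $\Delta=O(L)$.
\end{proof}

\subsection{Finding the centers}
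For every $S$ from Lemma~\ref{lem:descent}, work at scale $s=1$ and repeat the following $\poly$ times. Draw $(X,Y)$. Let $\hat h$ be the average of $U'$ over $n^6$ independent walks from $(X,Y)$. Put $\hat m=Y+2\hat h$, and output the base with mean $\hat m$ and covariance $S$. This completes the trial.

\begin{lemma}\label{lem:center}
With probability $1-O(n^{-5})$, $|\hat h-v_J(Y)|=O(\sqrt L)$.
\end{lemma}
\begin{proof}
Let $h=\M^TU$, so that $\E|\hat h-h|^2\le n^{-5}$. Let $\bar u=\E[u_J(Y)\mid X,Y]$. For a unit vector $\theta$ and any function $\phi$ of $(X,Y)$,
\[ \langle\theta\cdot(h-\M^T\bar u),\phi\rangle=\langle(I-\Pi)(\theta\cdot U),\M^T\phi\rangle\le3n^{-7}\|\phi\|_2. \]
Here we used Lemma~\ref{lem:walk} on good labels and the fourth moment of $\theta\cdot U$ on bad ones. So $\E|h-\M^T\bar u|^2\le9dn^{-14}$.

Draw a label $J'$ from its conditional law given $X'$. Then $\M^T\bar u=\E[u_{J'}(Y)\mid J,X,Y]$, and it remains to compare $u_{J'}$ with $v_J$.

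Given $(J,Y)=(j,y)$, the density of $U$ is at most $1/\eta$ times that of a Gaussian with mean $v_j(y)$ and covariance $\preceq I$. Jensen's inequality for exponential moments gives $|u_j(y)-v_j(y)|\le\sqrt{2\ln(1/\eta)}$.

The pairs $(J,Y)$ and $(J',Y)$ have the same law. So the density of $(J,J',Y)$ at $(j,l,y)$ is at most $2n\min(N_j^{(1)}(y),N_l^{(1)}(y))$. By Lemma~\ref{lem:scores} with $t=20L$ and a union bound over $j,l$, we get $|u_{J'}(Y)-v_J(Y)|=O(\sqrt L)$ except with probability $n^{-16}$. This variable has second moment $O(n)$, so the exceptional event contributes $O(n^{-7})$ to its mean. Markov's inequality gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Take $S=I$ with $\Delta(I,\Sigma_i)=O(L)$. Obtain $\Sigma'$ from $\Sigma_i$ by replacing each eigenvalue above $5/4$ by $1$. Let $\Gamma=\Sigma_i-\Sigma'$ and $\nu=\N(\mu_i,\Gamma)$, so that
\[ N_i=\E_{m\sim\nu}\,\N(m,\Sigma'). \]
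It suffices to show that all but $O(1/n)$ of $\nu$ lies within distance $O(\sqrt L)$ of an output center.

The rank $r$ of $\Gamma$ is $O(L)$. On its range, $\Gamma\succeq I/4$ and $\det\Gamma\le\poly$. Tile the support of $\nu$ by $r$-dimensional unit cubes. All but $1/n$ of $\nu$ lies in an ellipsoid $|m-\mu_i|_\Gamma^2\le O(L)$. The cubes that meet it lie in a larger ellipsoid of the same form. Their number $M$ is thus at most $O(L/r)^{r/2}\sqrt{\det\Gamma}=\poly$. (If $r=0$, there is one cube.)

Consider an ideal experiment in which $m\sim\nu$, $X\sim\N(m,\Sigma')$, and $Y$ and $\hat m$ are computed from $X$ as above. With $H=(\Sigma_i-I)(\Sigma_i+I)^{-1}$,
\[ Y+2v_i(Y)-m=-2(\Sigma_i+I)^{-1}(m-\mu_i)+H(Y-m). \]
This is a centered Gaussian whose covariance has norm $O(1)$ and trace $O(L)$. So its length is $O(\sqrt L)$ with probability $1-1/n$.

On $\{\rho(X)=1\}$, the ideal law of $(X,Y,\hat m)$ equals $Z/w_i\le n$ times the real law restricted to $J=i$. By Lemmas~\ref{lem:cluster} and~\ref{lem:center}, the event
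\[ \mathcal E=\{\rho(X)=1,\ |\hat m-m|=O(\sqrt L)\} \]
therefore has ideal probability $1-O(1/n)$.

Call one of the $M$ cubes \emph{rich} if, with ideal probability at least $1/(nM)$, $\mathcal E$ holds and $m$ lies in the cube. Rich cubes carry all but $O(1/n)$ of $\nu$. For each of them, a real draw of $\hat m$ lands within $O(\sqrt L)$ of the cube with probability at least $1/(n^2M)$. So with high probability, $n^3M$ draws serve all rich cubes. Cubes have diameter $O(\sqrt L)$, which completes the proof.
\end{proof}

\section{A Goldreich--Levin algorithm for Gaussians}\label{sec:weak}
\begin{theorem}\label{thm:weak}
There are $\tau=1/\poly$ and a $\poly$-time algorithm which, given a base $\gamma_0$ and query access to $r:\R^d\to[-1,1]$, outputs a circuit for a function $\phi:\R^d\to[-1,1]$. If $\E_Nr\ge1/n$ for some Gaussian $N$ near $\gamma_0$, then $\E_{\gamma_0}[r\phi]\ge\tau$ with probability at least $\tau$. Each query point has distribution $\gamma_0$.
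\end{theorem}

Change coordinates so that $\gamma_0=\gamma$, and write $N=\N(m,\Sigma')$. Since we need success probability only $1/\poly$, we may guess a constant number of items from lists of length $\poly$.

Obtain $I+A$ from $\Sigma'$ by replacing each eigenvalue below $3/4$ by $1$. Then $\|A\|\le1/4$ and $\|A\|_F^2=O(L)$. Let $N_0=\N(m,I+A)$, and let $\xi\sim\N(0,\Sigma'^{-1}-(I+A)^{-1})$. Then
\[ N(x)=\sqrt{\det(I+A)/\det\Sigma'}\;N_0(x)\;\E_\xi\,e^{\ii\xi\cdot(x-m)}. \]
Both the prefactor and $\E|\xi|^2$ are at most $\poly$. Hence there is a fixed $\xi$ with
\begin{equation}\label{eq:xi}
|\xi|\le\poly,\qquad\big|\E_{N_0}[r(x)e^{\ii\xi\cdot x}]\big|\ge1/\poly.
\end{equation}
We first approximate $\xi$ and then deal with $m$ and $A$. Both steps use the following lemma.

\begin{lemma}[Compression]\label{lem:compress}
Let $\K$ be an integral operator between $L^2$ spaces of probability measures, with kernel bounded by $1$. Let $\Psi:\C^a\to L^2$ have norm at most $B$. Suppose that we can sample both measures and evaluate the kernel and the columns of $\Psi$. Then, in time polynomial in $n,a,B,1/\beta$, we can find a matrix $V$ with at most $4B^2/\beta^2$ orthonormal columns such that $\|\K\Psi(I-VV^*)\|\le\beta$.
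\end{lemma}
\begin{proof}
The matrix $(\K\Psi)^*\K\Psi$ has trace at most $B^2$. Each entry is the mean of a product of two kernel values $\kappa(x,z),\kappa(x',z)$ and two column values at $x,x'$, up to conjugation. The points $x,x',z$ are independent, so the second moment is at most $B^4$. Estimate the matrix to within $\beta^2/4$ in operator norm, and keep the eigenvectors with estimated eigenvalue above $\beta^2/2$. The true quadratic form is at least $\beta^2/4$ on their span and at most $3\beta^2/4$ on its complement.
\end{proof}

\subsection{Finding the frequency}
\begin{lemma}\label{lem:freq}
In time $\poly$ we can output $\hat\xi$ such that $|\hat\xi-\xi|^2=O(L)$ with probability $1/\poly$.
\end{lemma}
\begin{proof}
If $x\sim\gamma$ and $y\sim N_1=\N(\sqrt2m,I+2A)$, then $(x+y)/\sqrt2\sim N_0$. Moreover,
\[ \|N_1/\gamma\|_{L^2(\gamma)}^2=\det(I-4A^2)^{-1/2}\exp\big(2m^\top(I-2A)^{-1}m\big)\le\poly. \]
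Draw $y\sim\gamma$. Put $r_1(x)=r((x+y)/\sqrt2)$, $\omega=\xi/\sqrt2$ and $e_\omega(x)=e^{\ii\omega\cdot x}$. By \eqref{eq:xi} and Cauchy--Schwarz, $\E_y|\E_\gamma[r_1e_\omega]|^2\ge1/\poly$. So with probability $1/\poly$ we have $|\E_\gamma[r_1e_\omega]|\ge\tau_1$, for a fixed $\tau_1=1/\poly$. Assume this, and let $\beta=\tau_1/(4d)$.

\paragraph{A subspace that sees $e_\omega$.} Let $\mathcal P_t$ be the space of polynomials in $x_t$ of degree less than $M$, with the Hermite basis. The squared moduli of the Hermite coefficients of $e^{\ii\omega_tx_t}$ form a Poisson distribution with mean $\omega_t^2$. So for some $M=\poly$, this function is within $\beta$ of $\mathcal P_t$.

Let $\mathcal V_0$ be the constants. Given an orthonormal basis of $\mathcal V_{t-1}$, apply Lemma~\ref{lem:compress} to the product basis of $\mathcal V_{t-1}\otimes\mathcal P_t$, with kernel $r_1(x_{\le t},x_{>t})$. We obtain a subspace $\mathcal V_t$ of dimension at most $4/\beta^2$, and the operator has norm at most $\beta$ on its complement in $\mathcal V_{t-1}\otimes\mathcal P_t$.

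Let $\phi_t$ be the projection of $e^{\ii\omega_{\le t}\cdot x_{\le t}}$ on $\mathcal V_t$. It is also the projection of $\phi_{t-1}e^{\ii\omega_tx_t}$ on $\mathcal V_t$. The difference $\phi_{t-1}e^{\ii\omega_tx_t}-\phi_t$ is the sum of a function of norm at most $\beta$ and an element of that complement of norm at most $1$. So $\E[r_1\phi_te^{\ii\omega_{>t}\cdot x_{>t}}]$ changes by at most $2\beta$ per step. It follows that $\|\phi_d\|_2\ge\tau_1/2$. Hence some basis vector $\phi$ of $\mathcal V_d$ has $|\langle\phi,e_\omega\rangle|\ge1/\poly$, and we guess it.

\paragraph{Rounding.} Let $R$ be the squared modulus of the unitary Fourier transform of $\phi\sqrt\gamma$. This is a probability density. The corresponding density for $e_\omega$ is $P=\N(\omega,I/4)$. By Plancherel's theorem,
\[ \textstyle\int\min(R,P)\ge\BC(R,P)^2/2\ge1/\poly. \]
Let $W$ be $\min(R,P)$, normalized. Then $W\le\poly\cdot R$ and $W\le\poly\cdot P$. Apply Fact~\ref{fact:db} to $(W,R)$ and to $(W,P)$. For uniform $s\in[1,2]$ and $\zeta\sim W^{(s)}$, it gives
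\[ \E\big|\nabla\ln R^{(s)}(\zeta)-\nabla\ln P^{(s)}(\zeta)\big|^2=O(L). \]
Since $\nabla\ln P^{(s)}(\zeta)=(\omega-\zeta)/(s+\frac14)$, the point
\[ \hat\omega=\zeta+(s+\tfrac14)\nabla\ln R^{(s)}(\zeta) \]
is within $O(\sqrt L)$ of $\omega$ with probability at least $1/2$. If we draw $\zeta\sim R^{(s)}$ instead, this probability is still $1/\poly$. Output $\hat\xi=\sqrt2\,\hat\omega$.

These operations are efficient. By construction, $\phi$ is a product $A_1(x_1)\cdots A_d(x_d)$ of matrices of size $\poly$ with polynomial entries. The Fourier transform, the squared modulus, Gaussian convolution and marginalization all act factor by factor, in closed form. We sample $R$ one coordinate at a time. Each conditional density is a mixture of squared moduli of unit vectors in the span of $M$ Hermite functions. It is therefore bounded by $O(M)$ and has second moment $O(M)$. Rejection sampling on an interval of length $\poly$ achieves any prescribed error $1/\poly$.
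\end{proof}

\subsection{Building the quadratic part}
Assume that $\xi'=\xi-\hat\xi$ satisfies $|\xi'|^2=O(L)$. Define
\[ r_2(x)=r(x)e^{\ii\hat\xi\cdot x},\qquad\ell(p)=\E_\gamma[r_2\,\mathcal Hp], \]
so that $|\ell(p)|\le\|p\|$. By Fact~\ref{fact:fock}, $\mathcal H^{-1}(e^{\ii\xi'\cdot x}N_0/\gamma)=c\,e^q$, where $|c|\le1$ and
\[ q(z)=b\cdot z+\tfrac12z^\top Az,\qquad b=m+\ii(I+A)\xi',\qquad|b|^2=O(L). \]
Thus \eqref{eq:xi} gives $|\ell(e^q)|\ge1/\poly$.

\begin{lemma}\label{lem:mult}
For some constant $C'$, let $\beta_t=\frac14+C'\sqrt{L/t}$. Then $\|qp\|\le t\beta_t\|p\|$ whenever $\deg p\le2t-2$. Moreover, $\prod_{t\le j}2\beta_t\le\poly$ for all $j$.
\end{lemma}
\begin{proof}
Multiplication by $b\cdot z$ has norm $|b|\sqrt{e+1}$ on homogeneous polynomials of degree $e$. Let $\kappa_e$ be the norm of multiplication by $a(z)=z^\top Az$ on that space. Its adjoint is $a(\partial)$, and
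\[ a(\partial)\,a-a\,a(\partial)=2\|A\|_F^2+4(Az)\cdot(A\partial). \]
Hence $\kappa_e^2\le\kappa_{e-2}^2+2\|A\|_F^2+4e\|A\|^2$, where $\kappa_e=0$ for $e<0$. For $e\le2t-2$, this gives $\kappa_e^2\le2t\|A\|_F^2+4t^2\|A\|^2$, which proves the first claim.

For the second, let $x=16C'^2L$. We have $2\beta_t\le1$ for $t\ge x$, and $2\beta_t\le\sqrt{x/t}$ otherwise. So the product is at most $\max_j\sqrt{x^j/j!}\le e^{x/2}$.
\end{proof}

In particular, $\|q^j/j!\|\le\poly\cdot2^{-j}$. So there are fixed $j_0=O(L)$ and $\tau_2=1/\poly$ such that $|\ell(q^j/j!)|\ge\tau_2$ for some $j\le j_0$. We guess this $j$.

\begin{lemma}\label{lem:track}
In time $\poly$ we can compute circuits for $\poly$ polynomials of degree at most $2j$ and norm at most $1$, one of which satisfies $|\ell(p)|\ge1/\poly$.
\end{lemma}
\begin{proof}
For polynomials $p,p'$, we have
\[ \ell(pp')=\E_{x,y\sim\gamma}\Big[r_2\big(\tfrac{x+y}{\sqrt2}\big)\;\mathcal H[p(\sqrt2\,\cdot)](x)\;\mathcal H[p'(\sqrt2\,\cdot)](y)\Big]. \]
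To see this, take $p=e^{a\cdot z}$ and $p'=e^{a'\cdot z}$ with $a,a'$ real. Both sides are then the mean of $r_2$ under $\N(a+a',I)$, and we compare Taylor coefficients.

Write $\tilde p(x,g)=p(\sqrt2(x+\ii g))$. Let $\K$ have kernel $r_2((x+y)/\sqrt2)$, mapping functions of $(x,g)$ to functions of $y$. For degrees at most $2j_0$, we obtain
\begin{equation}\label{eq:split}
|\ell(pp')|\le2^{j_0}\|\K\tilde p\|_2\,\|p'\|,\qquad\|\tilde p\|_2\le4^{j_0}\|p\|.
\end{equation}

We construct linear maps $\Phi_t$, of norm at most $1$, from coefficient vectors to polynomials of degree at most $2t$. The invariant is that some vector $c_t$, unknown to the algorithm, satisfies
\begin{equation}\label{eq:inv}
|c_t|\le\prod_{e\le t}2\beta_e,\qquad\Big|\ell\Big(\Phi_tc_t\cdot\frac{t!}{j!}\,q^{j-t}\Big)-\ell\Big(\frac{q^j}{j!}\Big)\Big|\le\frac{t\tau_2}{2j_0}.
\end{equation}
Start with the single column $\Phi_0=1$ and $c_0=1$.

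\paragraph{Extending.} Let the columns of $\Psi$ be all products of a column of $\Phi_{t-1}$ with a monomial of degree at most $2$. Then $\Phi_{t-1}c_{t-1}\cdot q/t=\Psi a$ for a vector $a$ with $|a|\le n|c_{t-1}|$. By Lemma~\ref{lem:mult}, $\|\Psi a\|\le\beta_t|c_{t-1}|$.

\paragraph{Normalizing.} Let $\theta=1/(16n^2)$. Estimate $\Psi^*\Psi$ by a Hermitian matrix $\hat\Gamma$ with operator-norm error at most $\theta$. The required second moments are $\poly$ by Fact~\ref{fact:fock}. Put
\[ \Psi'=\Psi(\hat\Gamma+2\theta I)^{-1/2},\qquad a'=(\hat\Gamma+2\theta I)^{1/2}a. \]
Then $\|\Psi'\|\le1$ and $\Psi'a'=\Psi a$. Since $\beta_t\ge1/4$,
\[ |a'|^2\le(\beta_t^2+3\theta n^2)|c_{t-1}|^2\le4\beta_t^2|c_{t-1}|^2. \]

\paragraph{Compressing.} Apply Lemma~\ref{lem:compress} to $\K$ and the columns $\tilde p$, for $p$ a column of $\Psi'$. Use $B=4^{j_0}$ and a small $\beta=1/\poly$. Set $\Phi_t=\Psi'V$ and $c_t=V^*a'$. By \eqref{eq:split}, the first value of $\ell$ in \eqref{eq:inv} changes by at most
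\[ 2^{j_0}\,\beta\,|a'|\,\frac{\|q^{j-t}\|}{(j-t)!}\le\beta\cdot\poly. \]
This last polynomial does not depend on $t$, $\beta$ or the number of columns. So one choice of $\beta$ preserves \eqref{eq:inv} throughout. Each $\Phi_t$ has at most $4B^2/\beta^2$ columns, and each step adds one layer of size $\poly$ to the circuit.

At the end, $|\ell(\Phi_jc_j)|\ge\tau_2/2$ and $|c_j|\le\poly$. So some column of $\Phi_j$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Guess the polynomial $p$ from Lemma~\ref{lem:track} and a phase $\zeta\in\{\pm1,\pm\ii\}$ such that
\[ W(x,g)=\operatorname{Re}\big(\zeta e^{\ii\hat\xi\cdot x}p(x+\ii g)\big) \]
satisfies $\E_{x,g}[r(x)W(x,g)]\ge1/\poly$. We have $\E W^2\le4^{j_0}=\poly$. Clipping $W$ at a large enough level $\poly$ therefore keeps half of the correlation. Rescale the result to $[-1,1]$ and fix a random $g\sim\gamma$. With probability $1/\poly$, the resulting function of $x$ has correlation $1/\poly$ with $r$. Every query was at a point $(x+y)/\sqrt2$ with independent $x,y\sim\gamma$.
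\end{proof}

\section{Learning the mixture}\label{sec:learn}
\subsection{Exact oracles}
\begin{proof}[Proof of Theorem~\ref{thm:main} with exact oracles]
Run the algorithm of Theorem~\ref{thm:cover} and assume that it succeeds. Choose $C_0$ so that the remainder has mass at most $\eps^2/8$, and so that $1/n\le\eps^2/8$. Let $G$ be the uniform mixture of the bases, and put $\tau'=\tau/|\mathcal B|$ and $B=4/\tau'$.

Let $\hub(e)=e^2/2$ for $|e|\le1$, and $\hub(e)=|e|-1/2$ otherwise. For a function $h$, define
\[ e=D/G-h,\qquad\mathcal L(h)=\E_G\hub(e),\qquad r=\hub'(e)\in[-1,1]. \]
One query to $\EVAL_D$ evaluates $r$. We have $0\le\mathcal L$, $\mathcal L(0)\le1$, and
\[ \mathcal L(h+\psi)\le\mathcal L(h)-\E_G[r\psi]+\tfrac12\E_G\psi^2. \]
Starting from $h=0$, repeat the following.
\begin{enumerate}
\item Run Theorem~\ref{thm:weak} on $r$, $n/\tau$ times for each base $\gamma_0$. For each output $\phi$, let $\psi=\phi\gamma_0/(|\mathcal B|G)$, which takes values in $[-1,1]$. Estimate $\E_G[r\psi]$ to within $\tau'/4$. If some estimate is at least $3\tau'/4$, replace $h$ by $h+\tau'\psi/2$.
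\item Otherwise, estimate $-\E_G[rh]$ to within $\eps^2/16$. If the estimate is at least $3\eps^2/16$, replace $h$ by $(1-\theta)h$, where $\theta=\eps^2/(8B^2)$.
\item Otherwise, stop and output $f=\max(h,0)\,G$.
\end{enumerate}

\paragraph{Analysis.} An update of the first kind lowers $\mathcal L$ by at least $\tau'^2/8$. One of the second kind lowers it by at least $\theta\eps^2/16$ as long as $|h|\le B$, and does not increase $|h|$. So there are at most $8/\tau'^2$ updates of the first kind, $|h|\le B$ throughout, and the loop ends after $\poly$ rounds.

Suppose that $\E_G|e|>\eps$ in some round. By Jensen's inequality,
\[ \E_Dr-\E_G[rh]=\E_G[re]\ge\E_G\hub(e)\ge\eps^2/2. \]
If $-\E_G[rh]\ge\eps^2/4$, then the algorithm does not stop. Otherwise $\E_Dr\ge\eps^2/4$. By Theorem~\ref{thm:cover}, some Gaussian $N$ near a base then has $\E_Nr\ge\eps^2/8\ge1/n$. Except with probability $e^{-n}$, Theorem~\ref{thm:weak} supplies a $\psi$ with $\E_G[r\psi]\ge\tau'$, and again the algorithm does not stop.

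At termination we therefore have $\|f-D\|_{L^1}\le\E_G|e|\le\eps$. To sample, draw $x\sim G$ and accept it with probability $\max(h(x),0)/B$. This takes at most $2B$ attempts in expectation. Aborting after a large constant multiple of the running time bound leaves success probability at least $4/5$.
\end{proof}

\subsection{Robustness}
\begin{proof}[Proof of Theorem~\ref{thm:main} with $\delta$-accurate oracles]
Whenever a value $r(x)$ enters an estimate, use instead an independent $\pm1$ variable with mean $r(x)$. This preserves all the means and second moment bounds used above. Every evaluation of $D$ now serves only to set the bias of a coin. That bias is given by $\rho$, by a Metropolis acceptance probability, or by $r$.

Couple the exact run with the inaccurate one. There are $\poly$ samples and coins, and each sample disagrees with probability at most $\delta$. It suffices to show that each bias changes by at most $\poly\cdot\delta$ in expectation over the exact run.

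Multiplicative errors change $\rho$ and the acceptance probabilities by $O(\delta)$, and change $r$ by $O(B\delta)$. Now let the oracles belong to $\tilde D$, and mark the quantities computed from it by tildes. We use the elementary inequality
\begin{equation}\label{eq:ratio}
b\,\big|\min(1,a/b)-\min(1,\tilde a/\tilde b)\big|\le|a-\tilde a|+2|b-\tilde b|,
\end{equation}
which holds for nonnegative numbers, whatever value in $[0,1]$ the minimum is given when $\tilde b=0$.
\begin{itemize}
\item In rejection sampling, $v\sim F$, and the rotations preserve volume. So \eqref{eq:ratio} gives $\E|\rho-\tilde\rho|=O(n^5\delta)$. It follows that $\E\|D\rho-\tilde D\tilde\rho\|_{L^1}=O(n^5\delta)$.
\item Each Metropolis step starts from the stationary law and has a symmetric proposal. By \eqref{eq:ratio}, its expected change in bias is at most $3\|D\rho-\tilde D\tilde\rho\|_{L^1}/Z$. In every trial, $Z\ge\eta$.
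\item We have $|r-\tilde r|\le|D-\tilde D|/G$. Each query point is distributed as $G$ or as a base, and every base is at most $|\mathcal B|G$. So $\E|r-\tilde r|\le2|\mathcal B|\delta$.
\end{itemize}
For a large enough constant $C$, the two runs agree with probability at least $0.99$.
\end{proof}

\subsection{Lower bound}
Samples alone do not suffice, by \cite{BRST,GVV}. A simple needle-in-a-haystack argument shows that approximate evaluations alone do not suffice either.

\begin{proposition}\label{prop:lb}
Fix $d\ge1$, $\delta>0$ and $q<\infty$. No algorithm that makes $q$ evaluation queries with multiplicative error $1+\delta$, and draws no samples, learns every mixture of two Gaussians to total variation distance $1/3$ with probability $2/3$.
\end{proposition}
\begin{proof}
Let $D=\frac12\gamma+\frac12\N(\mu,\sigma^2I)$ with $\mu\sim\gamma$. The oracle answers $\gamma(x)/2$ whenever this is allowed. Fix the algorithm's randomness, and consider the $q$ queries and the output produced by these default answers. None of them depends on $\mu$ or $\sigma$.

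For almost every $\mu$, all the default answers are allowed once $\sigma$ is small. As $\sigma\to0$, the mass of the output on the ball of radius $\sqrt\sigma$ around $\mu$ tends to $0$, while that of $D$ tends to $1/2$. By dominated convergence, the success probability tends to $0$.
\end{proof}

\appendix
\section{Two Gaussian inequalities}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Let $\Delta_s=\Delta(\Sigma+sI,\Sigma'+sI)$, $a=c_s(\Sigma)$ and $b=c_s(\Sigma')$. Since $a+b\preceq2I$,
\[ -s\frac{d\Delta_s}{ds}=\tfrac12\tr\big[a+b-4(a^{-1}+b^{-1})^{-1}\big]=\tfrac12\tr\big[(a-b)(a+b)^{-1}(a-b)\big]\ge\tfrac14\|a-b\|_F^2. \]
Integrate with respect to $ds/s$, and use $\Delta_s\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scores}]
Let $P=\N(\mu,a^{-1})$ and $P'=\N(\mu',b^{-1})$, where $a,b\preceq I$. With $\mu_*=(a+b)^{-1}(a\mu+b\mu')$,
\[ \min(P,P')\le\sqrt{PP'}=\BC(P,P')\cdot\N\big(\mu_*,2(a+b)^{-1}\big). \]
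If $\BC(P,P')\le e^{-t}$, there is nothing to prove. Otherwise \eqref{eq:bc} gives $\Delta(a,b)\le2t$ and $|\mu-\mu'|^2_{a^{-1}+b^{-1}}\le4t$.

Under the displayed Gaussian, $\nabla\ln P-\nabla\ln P'$ is Gaussian. Its mean has squared length at most
\[ 2(\mu_*-\mu)^\top a(\mu_*-\mu)+2(\mu_*-\mu')^\top b(\mu_*-\mu')=2|\mu-\mu'|^2_{a^{-1}+b^{-1}}\le8t. \]
Its covariance is $2(a+b)^{1/2}H^2(a+b)^{1/2}$, where $H=(a+b)^{-1/2}(a-b)(a+b)^{-1/2}$. If $b^{-1}a$ has eigenvalues $e^\lambda$, then $H$ has eigenvalues $\tanh(\lambda/2)$. So the covariance has norm at most $4$ and trace $O(\Delta(a,b))=O(t)$. Gaussian concentration finishes the proof.
\end{proof}

\end{document}
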